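\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\gen}[1]{\langle#1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{\bf The unreasonable persistence of quasi-polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Woods conjectured, and Bogart, Goodrick, and Woods proved, that sets $S_t\subseteq\Z^d$ behave quasi-polynomially in $t$ if they are defined by a first-order formula in linear inequalities over $\Z[t]$. Such a formula mentions a fixed number of points, so the theorem does not directly address walks, orbits, or connected components.

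We show that quasi-polynomial behavior survives unbounded iteration. Consider walks in $\Z^d$ with steps drawn from such sets, where the available steps depend on a finite state and on the position relative to finitely many parallel walls. We prove that the reachability relation is again defined by a single formula, which can be computed. This is sharp: it fails for any two non-parallel wall directions. As consequences, the Frobenius number is eventually quasi-polynomial even if the number of generators grows with $t$. So is the number of components of an interval exchange, meander, multicurve, or normal surface with polynomial coordinates. Reachability for timed automata with two parametric clocks, which is undecidable for two independent parameters, is decidable along every polynomial curve of parameters.

\bigskip\noindent\textbf{Keywords:} Presburger arithmetic, quasi-polynomials, transitive closure, Frobenius problem, interval exchanges, normal surfaces
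\end{abstract}

\section{Reasonable Persistence}
\label{sec1}

We begin with two kinds of persistence that are well understood. Quasi-polynomial behavior survives first-order operations, and semilinear sets survive some forms of iteration when no parameter is present. Section \ref{sec2} describes three problems that involve a parameter and iteration together. Section \ref{sec3} states our main theorem, which covers all three, and a converse. The proofs are collected in Section \ref{sec4}. Vectors are written in bold, and $\N=\{0,1,2,\ldots\}$.

\subsection{Parametric Presburger arithmetic}

\begin{definition}
A function $g:\N\to\Z$ is an \emph{eventual quasi-polynomial} (EQP) if there are polynomials $g_0,\ldots,g_{m-1}\in\Q[t]$ with $g(t)=g_{t\bmod m}(t)$ for all large $t$.
\end{definition}

\begin{definition}
A family $S_t\subseteq\Z^d$, indexed by $t\in\N$, is a \emph{parametric Presburger family}, or simply \emph{definable}, if it is given by a formula built from inequalities $\vec a(t)\cdot\x\le b(t)$ with coefficients in $\Z[t]$, using boolean operations and quantifiers over $\Z$. The parameter $t$ is never quantified.
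\end{definition}

Allowing EQP coefficients gives the same class, since a formula can distinguish residue classes and individual values of $t$.

Woods \cite{Woods} introduced these families to unify results of Chen, Li, and Sam \cite{CLS}, Calegari and Walker \cite{CW}, and Roune and Woods \cite{RW}. His conjecture about them is now a theorem.

\begin{theorem}[Bogart, Goodrick, and Woods \cite{BGW}]
\label{thm:BGW}
Let $S_t$ be definable.
\begin{enumerate}
\item The set of $t$ with $S_t$ nonempty is eventually periodic, as is the set of $t$ with $S_t$ finite.
\item There is an EQP that equals $\abs{S_t}$ whenever $S_t$ is finite.
\item There is a vector of EQPs that lies in $S_t$ whenever $S_t$ is nonempty.
\end{enumerate}
\end{theorem}

To prove that a quantity is an EQP, it is therefore enough to write down a formula for it. In this paper, finding the formula is the difficulty.

\subsection{Iteration without a parameter}

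For $B\subseteq\Z^d$, let $\Sigma_k(B)$ be the set of sums of $k$ elements of $B$, with repetition allowed. Let $\gen B=\bigcup_{k\ge0}\Sigma_k(B)$. A \emph{Presburger set} is a set defined by a formula in which $t$ does not occur.

\begin{theorem}[Ginsburg and Spanier \cite{GS}]
\label{thm:GS}
A subset of $\N^d$ is a Presburger set if and only if it is a finite union of sets $\vec a+\gen F$, with $\vec a\in\N^d$ and $F\subseteq\N^d$ finite. The translation is effective.
\end{theorem}

It follows that $\gen S$ is a Presburger set whenever $S$ is, although the definition of $\gen S$ involves arbitrarily many summands. Parikh's theorem \cite{Parikh} extends this to walks in which one coordinate is constrained. The reachability relation of a finite-state walk in the quarter plane $\N^2$ is also a Presburger set \cite{HP,LS}.

If the steps and constraints depend on $t$, these results give a separate formula for each $t$. Theorem \ref{thm:BGW} needs one formula for all $t$, and we will see that there may be none.

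\section{Unreasonable Persistence}
\label{sec2}

\subsection{Three problems}

The first problem concerns the Frobenius number, the largest integer missing from a cofinite semigroup $\gen G\subseteq\N$. For a fixed number of polynomial generators it is an EQP, by Shen \cite{Shen}, as are many other invariants \cite{BGW2}. Those results use one variable for each generator.

\begin{example}
\label{ex:frob}
Let $G_t=\{t^2,t^2+1,\ldots,t^2+t\}$, with $t\ge2$. Then $\Sigma_k(G_t)$ is the interval $[kt^2,kt^2+kt]$, so the Frobenius number is $t^3-1$.
\end{example}

Is the answer an EQP for every definable set of generators?

The second problem is to count connected components.

\begin{definition}
A \emph{piecewise isometric graph} $\Gamma_t$ has an integer interval $[1,n(t)]$ as its vertex set. Its directed edges come in a fixed number of \emph{bundles}
\[x\longrightarrow\eta_ix+c_i(t)\qquad(x\in I_i(t)).\]
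Here $\eta_i=\pm1$, and $n$, the $c_i$, and the endpoints of the intervals $I_i$ are EQPs.
\end{definition}

\begin{example}
\label{ex:iet}
For $t\ge1$, cut an interval of $t^2+t+4$ integers into blocks of lengths $1$, $t^2$, $t+1$, $2$, and put the blocks in the opposite order. This permutation is a \emph{discrete interval exchange}. Deleting the first point and the last two points from their cycle leaves addition of $t+2$ modulo $t^2+t+1$. The number of cycles is therefore
\[\gcd(t+2,t^2+t+1)=\begin{cases}3&\text{if }t\equiv1\bmod3,\\1&\text{otherwise.}\end{cases}\]
\end{example}

The reduction to a gcd is special to such small examples. Consider a \emph{meander}: cut $[1,n]$ into blocks in two ways, and join each point to its mirror image in each of the two blocks containing it. Karnauhova and Liebscher \cite{KL} prove that, with one block on one side and at least four on the other, the number of components is not the gcd of two homogeneous polynomials in the block lengths. Penner \cite[Problem 2]{Penner} asks for a tractable expression for the number of components of a family of curves on a surface, in terms of its coordinates. Agol, Hass, and Thurston \cite{AHT} compute such numbers in polynomial time for any given coordinates. Lee \cite{Lee} adapts their algorithm to symbolic endpoints in order to study families of normal surfaces. What kind of function is the answer, when the coordinates are polynomials in $t$?

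The third problem comes from verification.

\begin{definition}
A \emph{two-clock automaton} is a finite directed graph of \emph{locations}, together with two clocks $x_1,x_2\in\N$ that start at $0$. Each edge does one of three things: it \emph{ticks}, adding $1$ to both clocks; it \emph{resets} one clock to $0$; or it \emph{tests} that one clock lies in a given interval. The endpoints of these intervals may be parameters.
\end{definition}

This includes discrete-time timed automata with two parametric clocks and any number of further clocks compared only with constants, since the further clocks can be stored in the location. One asks whether a target location is reachable for some value of the parameters. With one parameter, Bundala and Ouaknine \cite{BO} prove that this is decidable, and G\"oller and Hilaire \cite{GH} prove that it is EXPSPACE-complete. Both papers work with one-counter automata whose data are linear in the parameter, and they are the closest predecessors of our main theorem. With two parameters, Tan and Wang \cite{TW} prove undecidability, using orbits of interval exchanges. They also show that the answer is eventually periodic along each line $(t+k,t)$. What happens along other curves?

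\subsection{Common tools}

Besides Theorems \ref{thm:BGW} and \ref{thm:GS}, we need the following result.

\begin{theorem}[Mansutti and Starchak \cite{MS}]
\label{thm:MS}
Parametric Presburger arithmetic has effective quantifier elimination, once the functions $x\mapsto\lfloor x/\abs{f(t)}\rfloor$, for $f\in\Z[t]$, are added to the language.
\end{theorem}

Naming each floor by a new variable, we see that every definable family has a formula with only existential quantifiers.

A family is \emph{eventually definable} if it agrees with a definable family for all large $t$. To \emph{refine} is to choose $N\ge1$ and $r_0\ge0$, and to treat separately the $N$ families obtained by substituting $Nt+r$ for $t$, for $r_0\le r<r_0+N$. If these are all eventually definable, then so is the original family: substitute back and clear denominators. Refining does not change degrees. After refining, any finite list of EQPs lies in $\Z[t]$, and so has a fixed order for large $t$.

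\section{Theorems}
\label{sec3}

In each of the three problems, a point is translated again and again, and the available translations depend on at most one coordinate. We make this into a definition.

\begin{definition}
A \emph{system} in $\Z^d$ consists of a finite set of \emph{states}, a \emph{height} $h(\x)=\vec\ell(t)\cdot\x$ with $\vec\ell\in\Z[t]^d$, and finitely many \emph{rules} $(p,I,D,J,q)$. In a rule, $p$ and $q$ are states, $D_t\subseteq\Z^d$ is any definable family, and $I_t,J_t$ are closed intervals whose endpoints are EQPs or $\pm\infty$.

A \emph{configuration} is a pair $(p,\x)$ with $p$ a state and $\x\in\Z^d$. The rule above allows a \emph{step} from $(p,\x)$ to $(q,\y)$ when
\[h(\x)\in I_t,\qquad\y-\x\in D_t,\qquad h(\y)\in J_t.\]
A \emph{walk} is a finite, possibly empty, sequence of consecutive steps. The \emph{reachability relation} is the set of pairs of configurations joined by a walk.
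\end{definition}

The finite endpoints of the intervals are the \emph{walls}. Geometrically they are parallel hyperplanes, which may move and turn as $t$ changes. We number the states, so that the reachability relation is a family of sets of integer vectors. Here is the main result.

\begin{theorem}
\label{thm:main}
The reachability relation of every system is a parametric Presburger family. A formula for it can be computed from the system.
\end{theorem}

The sets $D_t$ may be infinite, and the steps need not be reversible or deterministic. Extra coordinates can record the length of a walk, or how often it uses each rule. Theorem \ref{thm:BGW} then applies to everything that can be defined from these data.

The walls must be parallel. A second direction is too much, even if the walls do nothing except confine the walk.

\begin{theorem}
\label{thm:sharp}
Let $\vec\ell_1,\vec\ell_2\in\Z[t]^d$ be linearly independent over $\Q(t)$. There are two states and four transitions between them, each adding a vector in $\Z[t]^d$, such that the reachability relation for walks confined to
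\[\{\x:\ \vec\ell_1(t)\cdot\x\ge0,\ \vec\ell_2(t)\cdot\x\ge0\}\]
is not eventually definable.
\end{theorem}

In particular, the quarter plane theorem of Section \ref{sec1} has no parametric version.

Call a system \emph{plain} if each $D_t$ is a single vector of EQPs. Plain systems involve no logic, yet they produce all definable families. We obtain a parametric counterpart of the theorems of Ginsburg--Spanier and Parikh.

\begin{theorem}
\label{thm:three}
For a family $S_t\subseteq\Z^d$, the following are equivalent.
\begin{enumerate}
\item[(a)] $S_t$ is eventually definable.
\item[(b)] After refining, $S_t$ is, for large $t$, a finite union of families
\begin{equation}
\label{eq:sumset}
\vec a+\Sigma_t(B)+\gen C,
\end{equation}
where $\vec a\in\Z[t]^d$, the sets $B,C\subseteq\Z[t]^d$ are finite, and $B\ne\emptyset$.
\item[(c)] There is a plain system in $\Z\times\Z^d$, with height the first coordinate, and there are states $p,q$, such that for large $t$
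\[S_t=\big\{\vec v:\ (q,(0,\vec v))\text{ is reachable from }(p,(0,\vec0))\big\}.\]
\end{enumerate}
\end{theorem}

We now return to the three problems, starting with semigroups.

\begin{theorem}
\label{thm:frob}
If $G_t\subseteq\Z^d$ is definable, then so are $\gen{G_t}$ and $\{(k,\x):\x\in\Sigma_k(G_t)\}$. If $G_t\subseteq\N$, then the set of $t$ for which $\gen{G_t}$ is cofinite in $\N$ is eventually periodic. For these $t$, the Frobenius number, the number of gaps, and the number of minimal generators are given by EQPs.
\end{theorem}

For the second problem we can describe the components as well as count them. Components are taken with edge directions ignored. Given intervals $L_1,\ldots,L_s$, the \emph{profile} of a component $X$ is $(\abs{X\cap L_1},\ldots,\abs{X\cap L_s})$.

\begin{theorem}
\label{thm:graph}
Let $\Gamma_t$ be a piecewise isometric graph.
\begin{enumerate}
\item[(a)] The set of $(x,y,k)$ such that $\Gamma_t$ has a directed walk of length $k$ from $x$ to $y$ is definable. The numbers of components and of strong components are EQPs. The directed diameter and girth, when finite, are given by EQPs.
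\item[(b)] Let $L_1,\ldots,L_s$ have EQP endpoints. There are EQPs $m_1,\ldots,m_r$ and vectors of EQPs $\vec v_1,\ldots,\vec v_r$ such that the components of $\Gamma_t$ fall into $r$ classes, the $j$th consisting of $m_j(t)$ components of profile $\vec v_j(t)$.
\end{enumerate}
\end{theorem}

\begin{corollary}
\label{cor:top}
Suppose that the block lengths and coordinates below are EQPs, and that the number of blocks is fixed.
\begin{enumerate}
\item[(a)] The cycle type of a discrete interval exchange, with or without reversed blocks, is given by finitely many EQP lengths with EQP multiplicities.
\item[(b)] The number of components of a meander is an EQP, as is the index of the corresponding seaweed subalgebra of $\mathfrak{gl}_n$.
\item[(c)] Let $F_t$ be a normal multicurve in a fixed compact triangulated surface, or a normal surface in a fixed compact triangulated $3$-manifold. Then $F_t$ consists of $m_j(t)$ copies of a connected $F_{j,t}$, for $1\le j\le r$. The number $r$ is fixed, and the $m_j$, the normal coordinates of the $F_{j,t}$, and their Euler characteristics are EQPs.
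\end{enumerate}
\end{corollary}

Part (c) answers Penner's question, in normal coordinates, along every polynomial curve. It does not give a formula in several independent coordinates.

\begin{theorem}
\label{thm:clocks}
In a two-clock automaton with any number of parameters, substitute a polynomial in $\Z[t]$ for each parameter. The set of $t$ for which a given location is reachable is eventually periodic, and a finite description of it can be computed.
\end{theorem}

Decidability is lost with two independent variables in place of $t$ \cite{TW}, and also with three parametric clocks in place of two \cite{BBLS}.

\section{Proofs}
\label{sec4}

We first prove the implication (a) $\Rightarrow$ (b) of Theorem \ref{thm:three} and draw two lemmas from it. These are used to prove Theorem \ref{thm:main}. The other positive results then follow, and Theorem \ref{thm:sharp} comes last. In Sections \ref{pf:normal} and \ref{pf:main}, $t$ is taken sufficiently large unless we say otherwise, and we often omit it from the notation.

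\subsection{Proof of (a) $\Rightarrow$ (b) in Theorem \ref{thm:three}}
\label{pf:normal}

We use the base $t$ method of Chen, Li, and Sam \cite{CLS}, as do \cite{Woods} and \cite{BGW}. Finite unions of families (\ref{eq:sumset}) are preserved by linear maps with coefficients in $\Z[t]$. They are also preserved by further refining, because
\[\Sigma_{Nt+r}(B)=\Sigma_r(B)+\Sigma_t(\Sigma_N(B)).\]

Take an existential formula for $S_t$, by Theorem \ref{thm:MS}. Put it in disjunctive normal form, add slack variables, and write each integer variable as a difference of nonnegative ones. This expresses $S_t$ as a finite union of linear images of sets
\[T_t=\{\vec n\in\N^k:\ E(t)\vec n=\vec b(t)\},\]
where $E$ and $\vec b$ have entries in $\Z[t]$. It suffices to treat $T_t$.

Consider the real polyhedron defined by the same conditions. The minors of $(E\,|\,\vec b)$ have constant signs for large $t$. By Cramer's rule, the recession cone is generated by a fixed finite set $C\subseteq\Z[t]^k$, and the vertices are polynomially bounded. Write $\vec n\in T_t$ as a convex combination of vertices plus $\sum_{\vec c\in C}\lambda_{\vec c}\vec c$ with $\lambda_{\vec c}\ge0$. Subtracting $\sum\lfloor\lambda_{\vec c}\rfloor\vec c$ leaves a polynomially bounded point of $T_t$. Hence, for a fixed $e$,
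\[T_t=T'_t+\gen C,\qquad T'_t=T_t\cap[0,t^e)^k.\]

Write $n_i=\sum_{j<e}n_{ij}t^j$ with digits $0\le n_{ij}<t$. Each equation becomes $\sum_{j=0}^sf_jt^j=0$, where $f_j$ is an affine function of the digits with constant integer coefficients. Thus $\abs{f_j}\le\kappa t$ for a constant $\kappa$. The equation holds if and only if there are integers $c_j$ with
\[c_0=c_{s+1}=0,\qquad f_j+c_j=c_{j+1}t\quad(0\le j\le s).\]
For $t\ge2$, induction gives $\abs{c_j}\le2\kappa$. So there are finitely many choices of the $c_j$, and each choice gives linear equations in $t$ and the digits. The set of all pairs $(t,\text{digits})$ solving the equations, with $t\ge2$, is therefore a Presburger set.

By Theorem \ref{thm:GS}, this set is a finite union of pieces $(\tau,\vec v)+\gen F$ with $\vec0\notin F$. Pieces with $F=\emptyset$ affect only finitely many $t$, and we discard them. Every element of $F$ has positive first coordinate, since each $t$ admits only finitely many digit vectors. Let $N$ be a common multiple of all these first coordinates. Replace each generator by its multiple with first coordinate $N$; the old piece is a finite union of translates of the new one. All pieces now have the form $(\tau,\vec v)+\gen{\{N\}\times B}$.

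Take $r$ at least as large as every $\tau$. The fiber of such a piece over $Nt+r$ is empty unless $r\equiv\tau\bmod N$, and then it equals
\[\vec v+\Sigma_{(r-\tau)/N}(B)+\Sigma_t(B).\]
This is a finite union of translates of $\Sigma_t(B)$. Apply the linear map from digits to $\vec n$, whose coefficients are $(Nt+r)^j$, and add $\gen C$. This proves (b). \qed

\begin{lemma}
\label{lem:star}
If $S_t$ is eventually definable, then so is $\gen{S_t}$.
\end{lemma}

\begin{proof}
Since $\gen{S\cup S'}=\gen S+\gen{S'}$, we may assume that $S_t$ has the form (\ref{eq:sumset}). Then $\gen{S_t}$ consists of $\vec0$ and the vectors
\[k\vec a+\sum_{\vec b\in B}n_{\vec b}\vec b+\sum_{\vec c\in C}m_{\vec c}\vec c,\qquad k\ge1,\quad n_{\vec b},m_{\vec c}\ge0,\quad\sum_{\vec b}n_{\vec b}=tk.\]
This description is a parametric Presburger formula.
\end{proof}

A \emph{box} is a family $\{\vec a+\sum_in_i\vec e_i:\ n_i\in\Z,\ 0\le n_i\le m_i\}$, where the sum is finite, $\vec a,\vec e_i\in\Z[t]^d$, and each $m_i$ is $\infty$ or an eventually positive element of $\Z[t]$.

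\begin{lemma}
\label{lem:box}
After refining, an eventually definable family is a finite union of boxes, for large $t$.
\end{lemma}

\begin{proof}
Sums of boxes are boxes, and $\gen C$ is a box, so it suffices to treat $\Sigma_t(B)$. Let $B=\{\vec b_1,\ldots,\vec b_k\}$. Refining with $N=k^2$ reduces us to
\[\Sigma_{k^2t}(B)=\Big\{\sum n_i\vec b_i:\ n_i\ge0,\ \sum n_i=k^2t\Big\}.\]
Choose an index $j$ and numbers $c_i\in\N$, for $i\ne j$, with $\sum_{i\ne j}(c_i+1)\le k^2$. Let $n_i$ range over $[c_it,(c_i+1)t]$ for $i\ne j$, and put $n_j=k^2t-\sum_{i\ne j}n_i\ge0$. This gives a box inside $\Sigma_{k^2t}(B)$, and there are finitely many choices. These boxes cover the set: given $(n_i)$, take $j$ with $n_j\ge kt$, and take $c_i=\lfloor n_i/t\rfloor$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\label{pf:main}

Replacing $\x$ by $(h(\x),\x)$, we may assume that the height is the first coordinate. Let $\vec u=(1,0,\ldots,0)$. We first prove eventual definability, so we may refine freely and use eventually definable sets in rules. A system \emph{reduces} to others if eventual definability of their reachability relations implies the same for its own.

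Fix $\delta\in\N$. A rule $(p,I,D,J,q)$ is \emph{$\delta$-short} if $\abs{h(\vec v)}=O(t^\delta)$, uniformly for $\vec v\in D$. It is \emph{$\delta$-narrow} if $I$ and $J$ are bounded and have length $O(t^\delta)$. A system is
\begin{itemize}
\item \emph{$\delta$-local} if each rule is $\delta$-short or $\delta$-narrow;
\item \emph{$\delta$-bounded} if all of its intervals lie in $[-H,H]$, where $H=ct^\delta$ for some $c\in\N$.
\end{itemize}
We will make the reductions
\[\text{any system}\to\delta\text{-local}\to\delta\text{-bounded}\to(\delta-1)\text{-local}\to\cdots\to0\text{-bounded}\]
and treat the last case directly.

One construction is used twice. Given finitely many polynomials $w_i$ and an interval $V$ with polynomial endpoints, the \emph{folded} system has states $(p,i)$. Each rule $(p,I,D,J,q)$ gives it the rules
\[\big((p,i),\ (I-w_i)\cap V,\ D+(w_i-w_j)\vec u,\ (J-w_j)\cap V,\ (q,j)\big)\]
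for all $i,j$. The map $((p,i),\x)\mapsto(p,\x+w_i\vec u)$ carries its nonempty walks onto those nonempty walks of the original system whose heights all lie in $\bigcup_i(w_i+V)$.

\bigskip
\noindent\textbf{Step 1: Every system reduces to $\delta$-local systems, for some $\delta$.}

By Section \ref{pf:normal}, we may refine and split rules so that each $D$ has the form (\ref{eq:sumset}). Replace the rule $(p,I,D,J,q)$ by a new state $o$ and the rules
\[(p,I,\vec a+\Sigma_t(B),\Z,o),\qquad(o,\Z,C,\Z,o),\qquad(o,\Z,\{\vec0\},J,q).\]
Reachability between the old states is unchanged, and all steps are now polynomially bounded.

\bigskip
\noindent\textbf{Step 2: A $\delta$-local system reduces to $\delta$-bounded systems.}

We will replace the parts of a walk that lie far from the walls by single steps. Moving cycles within a walk is a standard device in proofs of Parikh's theorem; see \cite{ACH} for one-counter automata. Here a minimality argument keeps the moved cycles away from the walls.

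Let $n$ be the number of states. Choose a positive integer $c$ so that $A=ct^\delta$ bounds both the height changes of the short rules and the interval lengths of the narrow rules. Put $M=4nA$. After refining, the walls are polynomials in a fixed order; we count $0$ among them. They cut the real line into open intervals, called \emph{chambers}.

A configuration is \emph{deep} if its height is more than $M$ from every wall. A step of a narrow rule begins and ends within $A$ of a wall. So a step to or from a deep configuration uses a short rule, and it stays in one chamber.

Let $K=(\alpha,\beta)$ be a chamber. A \emph{$K$-rule} is a short rule for which $I$ and $J$, viewed as real intervals, both contain $K$. A \emph{$K$-path} is a sequence of configurations that follows $K$-rules, with the conditions $h(\x)\in I$ and $h(\y)\in J$ ignored. A $K$-path with all heights in $K$ is a walk. Conversely, a walk through deep configurations is a $K$-path for a single $K$.

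A \emph{cycle} is a $K$-path of between $1$ and $n$ steps that ends in the state where it began. It is \emph{falling} if its net height change is negative, and \emph{rising} otherwise. A \emph{block} is either a $K$-path of one step, or a concatenation of cycles at one state that are all falling or all rising. A $K$-path is \emph{tidy} if it is divided into at most $n^2+4n$ blocks. Its \emph{joints} are its two ends and the configurations between blocks.

For a polynomial $\mu$, let $T_K^\mu$ be the set of pairs of configurations joined by a tidy $K$-path whose joints have heights in $[\alpha+\mu,\beta-\mu]$. This relation has two properties.
\begin{enumerate}
\item[(i)] \emph{$T_K^\mu$ is eventually definable.} The displacement vectors of the falling cycles at a given state form a definable family, and so do those of the rising cycles. Lemma \ref{lem:star} then handles blocks, and there are boundedly many joints to quantify over.
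\item[(ii)] \emph{If $\mu>nA$, then every pair in $T_K^\mu$ is joined by a walk.} Within a block of cycles, the starting heights of the cycles are monotone. So every height in a block is within $nA$ of the interval spanned by its two joints, and therefore lies in $K$.
\end{enumerate}

A \emph{deep run} in a walk is a maximal sequence of consecutive deep configurations.

\begin{lemma}
\label{lem:tidy}
If two configurations are joined by a walk, then they are joined by a walk in which every deep run is tidy.
\end{lemma}

\begin{proof}
Among the walks with the same ends and the same length as the given one, choose one with the fewest deep positions. Consider one of its deep runs, lying in the chamber $K$.

A \emph{move} cuts a cycle out of this run and inserts the same sequence of steps at another occurrence of its state in the run. The result is a $K$-path with the same ends. Positions outside the cycle change height by at most $nA$, and positions inside it are within $nA$ of the point of insertion. So every new height is within $2nA<M$ of an old height of the run, and lies in $K$. We therefore still have a walk. Nothing outside the run has changed, so by minimality all positions of the new run are still deep. Hence we may make as many moves as we like.

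Mark one occurrence of each state that appears in the run. We maintain the run as a \emph{spine}, with a list of cycles inserted at each marked position. Initially the spine is the whole run and the lists are empty. If the spine has $n+1$ consecutive unmarked positions, then two of them have the same state. Move the cycle between them to the list for that state, placing it first if it is falling and last if it is rising. This shortens the spine.

When no such move remains, the spine has at most $n+(n+1)n$ positions. Each of the at most $n$ lists forms at most two blocks, so the run is tidy. Treat each deep run in turn.
\end{proof}

The relation $T_K^M$ depends on the exact starting height, so it need not be given by rules. The room between $nA$ and $M$ lets us enlarge it to a relation that is. The \emph{gates} of $K$ are those of $\alpha+M$ and $\beta-M$ that are finite. For each chamber $K$, gate $g$, and pair of states $p,q$, add the \emph{shortcut} rule $(p,[g-A,g+A],D',\Z,q)$, where
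\[D'=\big\{\vec v:\ \big((p,g\vec u),(q,g\vec u+\vec v)\big)\in T_K^{M-A}\big\}.\]
(Walls and chambers continue to refer to the original system.) A translate of a tidy $K$-path is a tidy $K$-path. Translating by a vector of height at most $A$ in absolute value, we see that:
\begin{itemize}
\item every step of a shortcut lies in $T_K^{M-2A}$;
\item every pair in $T_K^M$ that starts within $A$ of a gate of $K$ is a step of a shortcut.
\end{itemize}
Since $M-2A>nA$, the first statement and (ii) show that shortcuts do not change the reachability relation.

Take a walk as in Lemma \ref{lem:tidy}. A deep run that is preceded by another configuration starts within $A$ of a gate. A deep run that is followed by another configuration ends within $M+A$ of a wall. Replace each run that has both properties by a shortcut step. Apart from an initial and a final deep run, the walk now stays within $M+A$ of the walls.

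Let $T$ be the union of the identity relation and all the $T_K^M$. Let $R$ consist of the identity relation and the pairs joined by a walk of the enlarged system that stays within $M+A$ of the walls. We have shown that the reachability relation equals
\[T\ \cup\ (T\circ R\circ T).\]
By (i), it remains to define $R$. Fold the enlarged system, taking the $w_i$ to be the walls and $V=[-M-A,M+A]$. The folded system is $\delta$-bounded, and $R$ is the image of its reachability relation.

\bigskip
\noindent\textbf{Step 3: For $\delta\ge1$, a $\delta$-bounded system reduces to $(\delta-1)$-local systems.}

Suppose that all intervals lie in $[-H,H]$. Intersect each $D$ with $\{\vec v:\abs{h(\vec v)}\le2H\}$. By Lemma \ref{lem:box}, we may then refine and split rules so that each $D$ is a box.

Using new states, replace such a rule by a chain of rules. The first adds $\vec a$, and the others add elements of the segments $\{k\vec e_i:0\le k\le m_i\}$ in turn. Keep $I$ at the start of the chain and $J$ at its end. Every partial sum belongs to the box, so we may use $[-3H,3H]$ for all of the intermediate intervals.

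Consider a resulting rule $(p,I,\{k\vec e:0\le k\le m\},J,q)$. We have $\abs{h(k\vec e)}\le4H$ for all of these $k$. If $m=\infty$, this forces $h(\vec e)=0$, and the rule is $(\delta-1)$-short. It is also $(\delta-1)$-short if $m$ is finite and the polynomial $g=m\,h(\vec e)$ is $O(t^{\delta-1})$.

In the remaining case, $g$ has degree exactly $\delta$. We may suppose that $g>0$, the other case being its mirror image. We will enforce the bounds on $k$ with new walls. Divide $I$ into a fixed number of intervals with EQP endpoints and length at most $g/2$, and split the rule accordingly. So assume that $I=[y,y']$ with $y'-y\le g/2$. Put $U=[y,y+g]$ and $U'=[y',y'+g]$. Replace the rule by two new states $o,o'$ and six rules:
\[
\begin{array}{lll}
(p,I,\{\vec0\},U,o),&(o,U,\{\vec e\},U,o),&(o,U,\{\vec0\},J,q),\\[2pt]
(p,I,\{m\vec e\},U',o'),&(o',U',\{-\vec e\},U',o'),&(o',U',\{\vec0\},J,q).
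\end{array}
\]
Start from a height $x\in I$, and set aside the final condition $J$, which is unchanged. The first row adds $k\vec e$ for exactly those $k\ge0$ with $x+kh(\vec e)\le y+g$. All such $k$ are at most $m$, and they include every $k\in[0,m/2]$. The second row adds $k\vec e$ for exactly those $k\le m$ with $x+kh(\vec e)\ge y'$. All such $k$ are nonnegative, and they include every $k\in[m/2,m]$. Together the two rows reproduce the original rule exactly.

The system is still $\delta$-bounded. Each rule is now $(\delta-1)$-short, or adds a single vector whose height has degree at most $\delta$. Refine so that all endpoints and vectors have coordinates in $\Z[t]$. Then there is $A=ct^{\delta-1}$ with the following property: each rule has an integer $\kappa$ such that $\abs{h(\vec v)-\kappa t^\delta}\le A$ for all $\vec v\in D$.

Fold with $V=[0,t^\delta-1]$ and $w_i=it^\delta$, where $i$ runs over a fixed finite range so large that the $w_i+V$ cover all of the intervals. No walk is lost. Each folded rule changes the height by $\kappa't^\delta$, up to an error of at most $A$, where $\kappa'=\kappa+i-j$. There are three cases.
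\begin{itemize}
\item If $\kappa'=0$, the rule is $(\delta-1)$-short.
\item If $\abs{\kappa'}\ge2$, the rule can never be used, because $A<t^\delta$. We delete it.
\item If $\kappa'=1$, the rule can only lead from $[0,A]$ to $[t^\delta-A,t^\delta-1]$. Intersecting its intervals with these makes it $(\delta-1)$-narrow. The case $\kappa'=-1$ is symmetric.
\end{itemize}
The result is $(\delta-1)$-local.

\bigskip
\noindent\textbf{Step 4: A $0$-bounded system has eventually definable reachability relation.}

Only a fixed finite set of pairs (state, height) can occur in a nonempty walk. Form the complete directed graph, with loops, on these pairs. Label each edge with the definable family of displacement vectors of the corresponding steps. By Kleene's theorem, the edge sequences leading from one given vertex to another are described by a regular expression. The set of their total displacements is therefore built from the labels by finitely many unions, sums, and operations $\gen\cdot$. It is eventually definable by Lemma \ref{lem:star}.

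\bigskip
\noindent\textbf{Conclusion.}

Steps 1--4 show, by induction on $\delta$, that every reachability relation is eventually definable. Each construction uses only Theorems \ref{thm:GS} and \ref{thm:MS}, linear algebra over $\Q(t)$, and comparisons of explicit polynomials. So we can compute the formula, together with a threshold beyond which it is correct.

For each $t_0$ below the threshold, freeze the data of the system at $t=t_0$. This gives a system whose reachability relation does not depend on $t$ and is eventually definable. Substituting one large value of $t$ gives a Presburger formula for it. Combining these finitely many formulas with the eventual one proves the theorem. \qed

\subsection{Proofs of Theorems \ref{thm:three} and \ref{thm:frob}}

We proved (a) $\Rightarrow$ (b) in Section \ref{pf:normal}, and (c) $\Rightarrow$ (a) follows from Theorem \ref{thm:main}.

For (b) $\Rightarrow$ (c), consider a piece $\vec a(s)+\Sigma_s(B(s))+\gen{C(s)}$ of $S_{Ns+r}$. Regard $s=\lfloor(t-r)/N\rfloor$ as an EQP in $t$, and create a state $o$ for this piece. A rule from $p$ to $o$ adds $(0,\vec a(s))$; its interval $I$ is $[0,0]$ if $t\equiv r\bmod N$, and is the empty interval $[1,0]$ otherwise. Loops at $o$ add $(1,\vec b(s))$ for $\vec b\in B$, and $(0,\vec c(s))$ for $\vec c\in C$. A rule from $o$ to $q$ requires height $s$ and adds $(-s,\vec0)$. Doing this for all pieces gives (c).

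For Theorem \ref{thm:frob}, apply Theorem \ref{thm:main} to the single rule $(p,\Z,\{1\}\times G_t,\Z,p)$. This defines $\{(k,\x):\x\in\Sigma_k(G_t)\}$, whose projection is $\gen{G_t}$. The gaps, the Frobenius number, and the minimal generators have first-order definitions in terms of $\gen{G_t}$, so Theorem \ref{thm:BGW} applies. \qed

\subsection{Proofs of Theorem \ref{thm:graph} and Corollary \ref{cor:top}}

\noindent\textbf{Part (a):} Use two states $\varepsilon=\pm1$, and represent the vertex $x$ in state $\varepsilon$ by the height $\varepsilon x$. A bundle $x\to\eta x+c$, for $x\in I$, then becomes a translation. It leads from state $\varepsilon$ to state $\varepsilon\eta$, it is available at the heights $\varepsilon I$, and it adds $\varepsilon\eta c$ to the height. With a second coordinate counting steps, Theorem \ref{thm:main} gives the first statement.

Adding the reversed bundles shows that lying in the same component is also definable. To count components, or strong components, count the vertices that are least in theirs. The diameter and girth are definable numbers. Now apply Theorem \ref{thm:BGW}.

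\medskip
\noindent\textbf{Part (b):} Add the reversed bundles. Cut the vertex set into boundedly many intervals with EQP endpoints, called \emph{cells}, so that each cell lies inside or outside each $I_i$ and each $L_j$.

The pairs $(\varepsilon,\varepsilon x)$ from Part (a) form a double cover $\widetilde\Gamma_t$ of $\Gamma_t$. Each cell lifts to two intervals of heights. Call the highest point of a lifted cell a \emph{top}. There are boundedly many tops, and we number them.

Suppose that a component $O$ of $\widetilde\Gamma_t$ contains no top. Raising a point of $O$ by $1$ keeps it in its lifted cell, so the same translations are available there. Hence $O+1$ is also a component, with the same number of points in each lifted cell. Repeating this, every component $O$ has a least $k\ge0$ such that $O+k$ contains a top, and $O+k$ is a component. Let $\tau(O)$ be the first top in $O+k$. Then $\tau(O)$ determines the number of points of $O$ in each lifted cell.

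Let $X$ be a component of $\Gamma_t$ with least vertex $x$, and let $O$ be the component of $(1,x)$. The map $O\to X$ is two-to-one if $(-1,-x)\in O$, and bijective otherwise. Classify $X$ by this alternative and by $\tau(O)$. There are boundedly many classes, and the components in one class have the same profile.

By Part (a), the least vertices of the components in a given class form a definable family, so their number $m_j$ is an EQP. The component containing the least of these vertices is also definable, so its profile $\vec v_j$ is a vector of EQPs. (When the class is empty, this gives $\vec v_j=\vec0$.)

\medskip
\noindent\textbf{The corollary:} For (a), take $L_1$ to be the whole vertex set.

For (b), a meander is a piecewise isometric graph. Dergachev and Kirillov \cite{DK} prove that the index of the seaweed algebra is twice the number of cycles in its meander plus the number of paths, counting isolated vertices as paths. The paths are the components that contain the midpoint of a block of odd length, which is a definable condition.

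For (c), we use the encoding of \cite{AHT}. Number the points where $F_t$ meets the edges of the triangulation, one edge after another. In each triangle, the normal arcs of one type match two intervals of these points by a translation or a reflection. This gives a piecewise isometric graph whose components correspond to those of $F_t$. The normal pieces of a given type (arcs for a curve, discs for a surface) meet a suitable edge of their simplex in an interval of points, one point for each piece. Taking these intervals as the $L_j$, the profile of a component is its vector of normal coordinates. The Euler characteristic is a linear function of this vector. \qed

\subsection{Proof of Theorem \ref{thm:clocks}}

As in \cite{BO}, we use the difference $z=x_1-x_2$ as the height. Refine, and take $t$ large. Cut $\N$ into a fixed list of intervals with polynomial endpoints, one of them $\{0\}$ and the last unbounded, so that each test has a constant outcome on each interval. Adding a reset edge after the target, we may assume that the target is entered by a reset.

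A \emph{phase} is a maximal part of a run in which no clock is reset or changes interval. At the start of a phase, some clock $x_i$ is at the left endpoint $a$ of its interval. Let the state record the location, the two intervals, and $i$. The clock values at the start are then $(a,a-z)$ or $(z+a,a)$.

Let $(y_1,y_2)$ be the clock values at the end of the phase, so that the phase has $y_i-a$ ticks. Within the phase, the tests simply enable or disable edges. The numbers of ticks along paths of enabled edges between two given locations form an eventually periodic set $P$, independent of $t$. The phase exists exactly when its starting and ending clock values lie in the recorded intervals and $y_i-a\in P$.

Let $z'$ be the height at the start of the next phase. Since $y_1-y_2=z$, there are three cases.
\begin{itemize}
\item If $x_2$ is reset, then $(y_1,y_2)=(z',z'-z)$.
\item If $x_1$ is reset, then $(y_1,y_2)=(z-z',-z')$.
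\item If a tick takes $x_j$ to the left endpoint $a'$ of its next interval, then $z'=z$ and $y_j=a'-1$. The other clock has the value $a'-1\pm z$.
\end{itemize}
In every case, each condition involves only one of $z$, $z'$, and $z'-z$. It is a boolean combination of comparisons with polynomials and congruences to a fixed modulus. Put the conditions on $z'-z$ into $D$. Handle the congruences on $z$ and $z'$ by recording the residue of the height in the state and restricting $D$ accordingly.

We obtain a system whose steps are the phases. By Theorem \ref{thm:main}, reachability of the target is expressed by a formula that we can compute. The procedure of Section \ref{pf:normal} then determines its truth on each residue class, beyond a computable threshold. Each of the finitely many remaining values of $t$ is decided by applying the same argument with constant data. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}

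By Cramer's rule there are $\vec e_1,\vec e_2\in\Z[t]^d$ and an eventually positive $\Delta\in\Z[t]$ with $\vec\ell_i\cdot\vec e_i=\Delta$, and $\vec\ell_i\cdot\vec e_j=0$ for $i\ne j$. Using the map $(x,y)\mapsto x\vec e_1+y\vec e_2$, it suffices to treat the quarter plane $\N^2$.

We adapt the three-dimensional doubling example of Hopcroft and Pansiot \cite{HP}, storing its third counter in $x\bmod t$. The transitions are
\[p\xrightarrow{(-t,1)}p,\qquad p\xrightarrow{(0,0)}q,\qquad q\xrightarrow{(2t,-1)}q,\qquad q\xrightarrow{(t+1,0)}p.\]
Call the last one a \emph{return}. For $t\ge1$, let $S_t$ be the set of $z\in[0,t-1]$ such that $(p,(t^2+z,0))$ is reachable from $(p,(t,0))$.

Along such a walk, $x+ty$ starts at $t$ and never decreases. Each return adds $t+1$ to it, and every other step adds $0$ or $t$. So the number of returns is less than $t$ and is congruent to $z$ modulo $t$. It therefore equals $z$. At each moment $x=tX+r$, where $r<t$ is the number of returns so far, and the constraint $x\ge0$ says that $X\ge0$.

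The quantity $\sigma=X+y$ starts at $1$ and is unchanged by the loop at $p$. During a visit to $q$ that begins with the value $\sigma$, the loop at $q$ can be used at most $\sigma$ times. Each use adds $1$ to this quantity, and so does the return. Thus one round takes $\sigma$ to a value in $[\sigma+1,2\sigma+1]$. Starting from $y=0$, every such value can be attained with $y=0$ at the end, by using the two loops equally often.

After $z$ rounds, the possible values of $\sigma$ are therefore exactly the integers in $[z+1,2^{z+1}-1]$. The target has $\sigma=t$ and $y=0$. Hence
\[S_t=\{z:\ z+1\le t\le2^{z+1}-1\}\qquad\text{and}\qquad\abs{S_t}=t+1-\lceil\log_2(t+1)\rceil.\]
This is not an EQP. By Theorem \ref{thm:BGW}, the reachability relation is not eventually definable. \qed

\begin{thebibliography}{99}\small

\bibitem{AHT} I. Agol, J. Hass, and W. Thurston. The computational complexity of knot genus and spanning area. \emph{Trans. Amer. Math. Soc.}, 358:3821--3850, 2006.

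\bibitem{ACH} M. F. Atig, D. Chistikov, P. Hofman, K. Narayan Kumar, P. Saivasan, and G. Zetzsche. The complexity of regular abstractions of one-counter languages. In \emph{LICS}, 2016.

\bibitem{BBLS} N. Bene\v{s}, P. Bezd\v{e}k, K. G. Larsen, and J. Srba. Language emptiness of continuous-time parametric timed automata. In \emph{ICALP}, 2015.

\bibitem{BGW} T. Bogart, J. Goodrick, and K. Woods. Parametric Presburger arithmetic: logic, combinatorics, and quasi-polynomial behavior. \emph{Discrete Analysis}, 2017:4.

\bibitem{BGW2} T. Bogart, J. Goodrick, and K. Woods. Periodic behavior in families of numerical and affine semigroups via parametric Presburger arithmetic. arXiv:1911.09136.

\bibitem{BO} D. Bundala and J. Ouaknine. On parametric timed automata and one-counter machines. \emph{Inform. and Comput.}, 253:272--303, 2017.

\bibitem{CW} D. Calegari and A. Walker. Integer hulls of linear polyhedra and scl in families. \emph{Trans. Amer. Math. Soc.}, 365:5085--5102, 2013.

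\bibitem{CLS} S. Chen, N. Li, and S. V. Sam. Generalized Ehrhart polynomials. \emph{Trans. Amer. Math. Soc.}, 364:551--569, 2012.

\bibitem{DK} V. Dergachev and A. Kirillov. Index of Lie algebras of seaweed type. \emph{J. Lie Theory}, 10:331--343, 2000.

\bibitem{GS} S. Ginsburg and E. H. Spanier. Semigroups, Presburger formulas, and languages. \emph{Pacific J. Math.}, 16:285--296, 1966.

\bibitem{GH} S. G\"oller and M. Hilaire. Reachability in two-parametric timed automata with one parameter is EXPSPACE-complete. arXiv:2011.07091.

\bibitem{HP} J. Hopcroft and J.-J. Pansiot. On the reachability problem for 5-dimensional vector addition systems. \emph{Theoret. Comput. Sci.}, 8:135--159, 1979.

\bibitem{KL} A. Karnauhova and S. Liebscher. Connected components of meanders: I. Bi-rainbow meanders. arXiv:1504.03099.

\bibitem{Lee} C. Lee. A computational approach to counting the number of components of surfaces. arXiv:2612.05005.

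\bibitem{LS} J. Leroux and G. Sutre. On flatness for 2-dimensional vector addition systems with states. In \emph{CONCUR}, 2004.

\bibitem{MS} A. Mansutti and M. R. Starchak. One-parametric Presburger arithmetic has quantifier elimination. In \emph{MFCS}, 2025. arXiv:2506.23730.

\bibitem{Parikh} R. J. Parikh. On context-free languages. \emph{J. ACM}, 13:570--581, 1966.

\bibitem{Penner} R. C. Penner. Probing mapping class groups using arcs. arXiv:math/0505595.

\bibitem{RW} B. H. Roune and K. Woods. The parametric Frobenius problem. \emph{Electron. J. Combin.}, 22, 2015.

\bibitem{Shen} B. Shen. The parametric Frobenius problem and parametric exclusion. arXiv:1510.01349.

\bibitem{TW} H. Tan and X. Wang. Discrete-time reachability in parametric timed automata is undecidable with two clocks and two parameters. arXiv:2612.39773.

\bibitem{Woods} K. Woods. The unreasonable ubiquitousness of quasi-polynomials. \emph{Electron. J. Combin.}, 21, 2014. arXiv:1308.4694.

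\end{thebibliography}

\end{document}
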